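# The exact privacy of projected noisy gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case $(\varepsilon,\delta)$ curve of the last iterate of a projected Gaussian iteration, given the diameter of the domain and the Lipschitz constant and sensitivity of the updates. In every dimension, the worst case is an affine chain on an interval. For one-pass noisy SGD, and for full-batch noisy gradient descent on convex losses, the optimal Gaussian differential privacy parameter is $2\Phi^{-1}(\mathbb P(X_N>0))$, where $X$ is an explicit clipped random walk. This replaces the contraction-coefficient bound of Asoodeh, Diaz and Calmon by an exact value. It also gives the exact Gaussian parameter in the constrained convex case, where the best previous bound, due to Bok, Su and Altschuler, turns out to be quadratically too large in the high-privacy regime.

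## 1. Setting and previous results

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. For $\gamma=e^\varepsilon\ge1$ put
$$E_\gamma(\nu\|\nu')=\sup_A\,[\nu(A)-\gamma\nu'(A)],\qquad \theta_\gamma(r)=E_\gamma\big(\mathcal N(r,1)\,\|\,\mathcal N(0,1)\big).$$
A mechanism is $(\varepsilon,\delta)$-DP if $E_\gamma\le\delta$ for its output laws on all neighbouring datasets. It is $\mu$-GDP (Gaussian differentially private) if it is $(\varepsilon,\theta_\gamma(\mu))$-DP for every $\varepsilon\ge0$ [8].

Two runs of a projected noisy iteration have the form
$$Y_t^\pm=\Pi_K\big(\psi_t^\pm(Y_{t-1}^\pm)+Z_t\big),\qquad t=1,\dots,N.$$
Here $\Pi_K$ is Euclidean projection and the $Z_t$ are independent standard Gaussian vectors. The common initial point $Y_0\in K$ has any law and is independent of the noise.

Fix $D,M>0$ and $\Delta_1,\dots,\Delta_N\ge0$. The pair of runs is **admissible** if $K$ is a compact convex subset of some $\mathbb R^d$, of diameter at most $D$, and the maps are Borel with
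$$|\psi_t^+(x)-\psi_t^-(y)|\le M|x-y|+\Delta_t\qquad(x,y\in K).\tag{1}$$
This condition is symmetric in the two runs.

Consider $n$ records, $L$-Lipschitz losses, step size $\eta$ and gradient noise $\mathcal N(0,\sigma^2I)$. We measure lengths in units of $\eta\sigma$, so a domain of diameter $D_K$ has $D=D_K/(\eta\sigma)$. There are two main cases.

**(O) One pass.** This is projected noisy SGD as studied in [1, 4]. For record $i$, start the clock just before step $i$. Then
$$N=n-i+1,\qquad \Delta_1=\Delta:=2L/\sigma,\qquad \Delta_2=\dots=\Delta_N=0,$$
and $M$ is any Lipschitz constant of the gradient steps.

**(F) Full batch.** For convex $\beta$-smooth losses and $\eta\le2/\beta$, we have $M=1$ and $\Delta_t=\Delta:=2L/(n\sigma)$ for all $t$.

### Known bounds for (O)

Asoodeh, Diaz and Calmon [1, Theorem 4] proved
$$\delta\le\theta_\gamma(\Delta)\,\theta_\gamma(MD)^{N-1}.\tag{2}$$
The nonlinear contraction inequality of Balle et al. [2], developed further in [3], refines this to the recursion $\delta_{t+1}=\delta_t\,\theta_{1+(\gamma-1)/\delta_t}(MD)$.

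Amplification by iteration [4, 2], in the sharp form of Bok, Su and Altschuler [5], gives GDP with parameter
$$\mu_N^{\rm free}=\Delta M^{N-1}\Big(\sum_{j=0}^{N-1}M^{2j}\Big)^{-1/2}.\tag{3}$$
That argument can also be restarted from distance $D$. For $M=1$, doing so in blocks gives total variation decay $e^{-cN/D^2}$, which is optimal up to the constant $c$ (Altschuler and Talwar [6]).

### Known bounds for (F)

Altschuler and Talwar [7] showed that the privacy loss stays bounded as $N\to\infty$. The best known GDP parameter [5, Theorems 4.1 and 4.3] is the smaller of $\Delta\sqrt N$ and, for $N\ge D/\Delta$,
$$\sqrt{3\Delta D+\Delta^2\lceil D/\Delta\rceil}\ \ge\ 2\sqrt{\Delta D}.\tag{4}$$
The lower bound in [7, Theorem 4.1] matches up to constants, under hypotheses that include $\Delta D\gtrsim1$.

The exact result in [5] concerns unconstrained strongly convex losses. The later works [9, 10] weaken smoothness or convexity. To my knowledge, no exact result was known for a given finite diameter.

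## 2. Results

Let $a=D/2$ and $I=[-a,a]$, and let $\Pi$ be projection onto $I$. For $b\in\mathbb R^N$ define the scalar chains
$$X_0^\pm=0,\qquad X_t^\pm=\Pi\big(MX_{t-1}^\pm+b_t\pm\Delta_t/2+Z_t\big),\qquad p^\pm(b)=\mathbb P(X_N^\pm>0).\tag{5}$$
They form an admissible pair.

**Theorem 1 (exact privacy curve).** Suppose $M\Delta_{t+1}\le\Delta_t$ for $1\le t<N$. For every $\gamma\ge1$,
$$\sup_{\rm admissible}E_\gamma(Y_N^+\|Y_N^-)=\sup_{b\in\mathbb R^N}\big[p^+(b)-\gamma p^-(b)\big].$$

The hypothesis holds in (O), in (F), and for full-batch strongly convex descent ($M<1$, constant $\Delta_t$). The proofs of all the upper bounds in Section 1 apply to the chains (5). So Theorem 1 is at least as strong as each of them, for every $\varepsilon$.

For GDP the optimization over $b$ can be solved.

**Theorem 2 (optimal GDP parameter).** In cases (O) and (F), every admissible pair is $\mu_N$-GDP, where
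$$\boxed{\ \mu_N=2\Phi^{-1}\big(p^+(0)\big).\ }$$
The pair (5) with $b=0$ has total variation distance exactly $\theta_1(\mu_N)$. Hence no smaller parameter is valid.

The next two theorems make $\mu_N$ explicit.

**Theorem 3 (one pass).** Consider case (O), and let $B_0=0$, $B_j=MB_{j-1}+Z_j$ on $\mathbb R$.

(a) We have
$$\mu_N\le\mu_N^{\rm free}\cdot\mathbb P\big(B_1,\dots,B_{N-1}\in I\ \big|\ B_N=0\big),$$
and the ratio of the two sides tends to $1$ as $\Delta\to0$. In particular, (3) is strictly improved for every $N\ge2$.

(b) If $M=1$, then $\lambda=\lim_N\mu_N^{1/N}$ exists and
$$e^{-\pi^2/(2D^2)}\le\lambda\le e^{-\pi^2/(2(D+2)^2)}.$$
Moreover, $\mu_N\le\Delta\lambda^{N-m}/\sqrt m$ for every even $m$ with $2\le m\le N$.

Thus the sharp constant in the decay $e^{-cN/D^2}$ is $c=\pi^2/2$ as $D\to\infty$. At $\varepsilon=0$, bound (2) needs more than $e^{D^2/8}$ steps to gain a factor $e$ when $D$ is large.

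For example, take $M=\Delta=1$, $D=10$ and $N=200$. Then (2) bounds total variation by about $0.38$, and (3) gives $\mu\approx0.07$. Theorem 3(b) with $m=14$ gives $\mu_N<0.0005$.

**Theorem 4 (full batch).** Let $\Lambda(z)=2\Phi^{-1}\big(1/(1+e^{-z/2})\big)$. In case (F), for every $N$,
$$\mu_N\le\Lambda\big(\Delta(D+\Delta+2)\big)\le\sqrt{\pi/8}\;\Delta(D+\Delta+2).$$
Conversely, $\liminf_N\mu_N\ge\Lambda(\Delta D)$.

When $D\to\infty$ and $\Delta D\to0$, the true long-run parameter is therefore asymptotic to $\sqrt{\pi/8}\,\Delta D$. This has the order of the *square* of (4). For $D=100$ and $\Delta=1/400$, bound (4) equals $1$, while $\sup_N\mu_N$ lies between $0.156$ and $0.160$.

**The sense in which these results are sharp.** For $M=1$, the extremal pair in Theorem 2 comes from the loss $\ell(y,x)=LD_K/2-xy$ on $[-D_K/2,D_K/2]$, the initial point $0$, and the datasets $(\pm L,0,\dots,0)$. This holds in both (O) and (F), and the loss satisfies all assumptions of [1]. So no smaller GDP bound depending only on $L,\sigma,\eta,D_K,N$ (and $n$, in case (F)) holds for smooth convex Lipschitz losses.

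For $M<1$, the extremal pair also uses a public quadratic regularizer. A general $b$ in Theorem 1 uses public, time-dependent linear terms. These preserve sensitivity but can increase the gradient norm. If the norm of the whole gradient is also constrained, Theorem 1 remains an upper bound, but I do not claim equality for every $\varepsilon$.

**Methods and credit.** Comparison with a one-dimensional profile goes back to gradient estimates such as Kröger's [11]. Lemma 3 adapts the two-point maximum principle of Andrews and Clutterbuck [12] to two different equations. Reflection couplings give scalar comparisons for total variation [13], and offer another route to the special case $\gamma=1$ of (O). Theorem 4 uses Siegmund duality [14] and Wald's change of measure.

## 3. Two comparison lemmas

Write $Pf(x)=\mathbb Ef(x+Z)$, in any dimension. For $r\ge0$ let $T_r(q)=\Phi(\Phi^{-1}(q)+r)$. This function is increasing and concave on $[0,1]$. We use two classical facts about Borel sets $B\subset\mathbb R^d$.

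- **Neyman–Pearson.** If $|z-z'|\le r$, then $\mathbb P(z+Z\in B)\le T_r(\mathbb P(z'+Z\in B))$.
- **Gaussian isoperimetry** [15]. If $B^h$ is the open $h$-neighbourhood of $B$, then $\mathbb P(z+Z\in B^h)\ge T_h(\mathbb P(z+Z\in B))$.

Call $f:\mathbb R\to(0,1)$ a **ramp** if $f=f\circ\Pi$ and $f|_I$ is $C^1$ with positive derivative. Then $Pf$ is a smooth bijection from $\mathbb R$ onto $(f(-a),f(a))$, with positive derivative.

For $c\ge0$, call a pair of ramps $(f^+,f^-)$ **$c$-ordered** if
$$e^{cu}\,(f^+)'(u)/(f^-)'(u)$$
is nondecreasing on $I$, and **$c$-tight** if this function is constant. A $c$-ordered pair is $r$-ordered for every $r\ge c$.

**Lemma 1.** Let $(f^+,f^-)$ be $c$-ordered, let $w:\mathbb R^d\to\mathbb R$ be 1-Lipschitz, and let $r\ge\max(|z-z'|,c)$. Then
$$P(f^-\circ w)(z')=Pf^-(m)\quad\Longrightarrow\quad P(f^+\circ w)(z)\le Pf^+(m+r).$$

*Proof.* Put $q(u)=\mathbb P(w(z'+Z)>u)$ and $q_0(u)=\Phi(m-u)$. For any ramp $f$ and real random variable $U$,
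$$\mathbb Ef(U)=f(-a)+\int_If'(u)\,\mathbb P(U>u)\,du.$$
The hypothesis therefore says
$$\int_I(f^-)'\,(q-q_0)=0.\tag{6}$$

The $h$-neighbourhood of $\{w>u\}$ lies in $\{w>u-h\}$. Isoperimetry gives $q(u-h)\ge T_h(q(u))$, whereas $q_0(u-h)=T_h(q_0(u))$. So if $q\ge q_0$ at a point, the same holds at all smaller points. Hence there is $u_0\in I$ such that $q\ge q_0$ on $[-a,u_0)$ and $q\le q_0$ on $(u_0,a]$.

By Neyman–Pearson and the tangent bound for $T_r$ at $q_0(u)$,
$$\mathbb P(w(z+Z)>u)\le T_r(q(u))\le\Phi(m+r-u)+e^{r(u-m)-r^2/2}\big(q(u)-q_0(u)\big).$$
Since $r\ge c$, the function $\rho(u)=e^{r(u-m)-r^2/2}(f^+)'(u)/(f^-)'(u)$ is nondecreasing. Integrating against $(f^+)'$ and using (6),
$$P(f^+\circ w)(z)-Pf^+(m+r)\le\int_I\big(\rho-\rho(u_0)\big)\,(f^-)'\,(q-q_0)\le0.\qquad\blacksquare$$

Given a pair of ramps and $c\ge0$, define
$$F^\pm(s,x)=\mathbb Ef^\pm\big(x\pm cs/2+\sqrt s\,Z\big).\tag{7}$$

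**Lemma 2.** Let $s>0$. If the pair is $c$-ordered, then $e^{cx}F_x^+/F_x^-$ is nondecreasing in $x$. If the pair is $c$-tight, this ratio is constant in $x$.

*Proof.* Let $\phi_s$ be the $\mathcal N(0,s)$ density. Then
$$F_x^\pm=e^{\mp cx/2-c^2s/8}\int_Ie^{\pm cu/2}(f^\pm)'(u)\,\phi_s(x-u)\,du.$$
Thus $e^{cx}F_x^+/F_x^-=\int\rho\,d\nu_x$, where $\rho(u)=e^{cu}(f^+)'(u)/(f^-)'(u)$ and $\nu_x$ is the probability measure on $I$ with density proportional to $e^{-cu/2}(f^-)'(u)\phi_s(x-u)$. The $x$-derivative of this integral is $\operatorname{Cov}_{\nu_x}(\rho(u),u)/s$. It is nonnegative if $\rho$ is nondecreasing, and zero if $\rho$ is constant. ∎

### The backward recursion of the scalar chains

Set $G_N^\pm=\Phi$. For $t=N,\dots,2$ set
$$f_{t-1}^\pm(u)=G_t^\pm\big(M\Pi(u)+b_t\pm\Delta_t/2\big),\qquad G_{t-1}^\pm=Pf_{t-1}^\pm.\tag{8}$$
The $f_t^\pm$ are ramps, and $G_t^\pm$ depends on $b$ only through $b_{t+1},\dots,b_N$. By the Markov property,
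$$p^\pm(b)=G_1^\pm(b_1\pm\Delta_1/2).\tag{9}$$

**Claim.** Under the hypothesis of Theorem 1, $(f_t^+,f_t^-)$ is $\Delta_t$-ordered for every $b$ and $1\le t<N$. Every such pair is $c$-tight in case (O) with $c=0$, and in case (F) with $c=\Delta$.

*Proof.* Let
$$R_t(x)=e^{\Delta_tx}\,\frac{(G_t^+)'(x+\Delta_t/2)}{(G_t^-)'(x-\Delta_t/2)}.$$
Direct calculation gives $R_N\equiv1$. If $R_t$ is nondecreasing, (8) shows that $(f_{t-1}^+,f_{t-1}^-)$ is $M\Delta_t$-ordered, hence $\Delta_{t-1}$-ordered. Lemma 2 with $s=1$ then shows that $R_{t-1}$ is nondecreasing.

In (O) and (F) we have $\Delta_t=c=Mc$ for all $t\ge2$. The same induction shows that $R_t$ is constant for $t\ge2$, which gives tightness. ∎

## 4. Proof of Theorem 1

The inequality "$\ge$" holds because (5) is admissible. Let $\delta^*$ denote the right-hand side of the theorem. Letting $b_N\to-\infty$ shows that $\delta^*\ge0$.

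Fix an admissible pair and a Borel set $A\subset K$. We must show
$$\mathbb P(Y_N^+\in A)-\gamma\,\mathbb P(Y_N^-\in A)\le\delta^*.$$
If $\Pi_K^{-1}(A)$ or its complement is Lebesgue null, the two probabilities are equal and we are done. Assume otherwise, and define
$$g_N^\pm=P(\mathbf 1_A\circ\Pi_K),\qquad g_{t-1}^\pm=P(g_t^\pm\circ\psi_t^\pm\circ\Pi_K).$$
Then $\mathbb P(Y_N^\pm\in A)=\mathbb E\,g_1^\pm(\psi_1^\pm(Y_0))$.

We choose $b_N,b_{N-1},\dots,b_2$ in turn, so that for each $t$ there are functions $u_t^\pm:\mathbb R^d\to\mathbb R$ satisfying
$$g_t^+\le G_t^+\circ u_t^+,\qquad g_t^-\ge G_t^-\circ u_t^-,\qquad u_t^+(z)-u_t^-(z')\le\max(|z-z'|,\Delta_t).\tag{10}$$
For $t=N$, take $u_N^\pm=\Phi^{-1}\circ g_N^\pm$. These two functions coincide, and they are 1-Lipschitz by Neyman–Pearson.

**A common scalar coordinate.** Suppose (10) holds at $t$. By (1),
$$u_t^+(\psi_t^+(x))-u_t^-(\psi_t^-(y))\le M|x-y|+\Delta_t\qquad(x,y\in K).$$
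Hence
$$W_t(x)=\inf_{y\in K}\big\{u_t^-(\psi_t^-(y))+\Delta_t/2+M|x-y|\big\}$$
is finite and $M$-Lipschitz on $K$. It satisfies $u_t^+\circ\psi_t^+\le W_t+\Delta_t/2$ and $u_t^-\circ\psi_t^-\ge W_t-\Delta_t/2$. Therefore
$$g_t^+\circ\psi_t^+\le G_t^+(W_t+\Delta_t/2),\qquad g_t^-\circ\psi_t^-\ge G_t^-(W_t-\Delta_t/2).\tag{11}$$

**The induction step.** Let $t\ge2$. The set $W_t(K)$ is a compact interval of length at most $MD$. Let $b_t$ be its midpoint, and put
$$w=(W_t\circ\Pi_K-b_t)/M.$$
This function is 1-Lipschitz on $\mathbb R^d$, takes values in $I$, and vanishes somewhere. By (8) and (11),
$$g_{t-1}^+\le P(f_{t-1}^+\circ w),\qquad g_{t-1}^-\ge P(f_{t-1}^-\circ w).$$
Since $|w|<a$ on a nonempty open set, $P(f_{t-1}^\pm\circ w)$ takes values in the range of $G_{t-1}^\pm$. So we may define
$$u_{t-1}^\pm=(G_{t-1}^\pm)^{-1}\circ P(f_{t-1}^\pm\circ w).$$
The first two parts of (10) then hold at $t-1$. By the Claim, Lemma 1 applies with $m=u_{t-1}^-(z')$ and $r=\max(|z-z'|,\Delta_{t-1})$. It gives the third part.

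**Conclusion.** By (11) at $t=1$,
$$\mathbb P(Y_N^+\in A)-\gamma\,\mathbb P(Y_N^-\in A)\le\mathbb E\Big[G_1^+\big(W_1(Y_0)+\tfrac{\Delta_1}2\big)-\gamma\,G_1^-\big(W_1(Y_0)-\tfrac{\Delta_1}2\big)\Big].$$
By (9) with $b_1=W_1(Y_0)$, the integrand is at most $\delta^*$. ∎

## 5. Proof of Theorem 2

**Lemma 3.** Let $(f^+,f^-)$ and $(\bar f^+,\bar f^-)$ be $c$-tight pairs, with $\bar f^-(u)=1-\bar f^+(-u)$. Suppose that
$$\Phi^{-1}f^+(x)-\Phi^{-1}f^-(y)\le2\,\Phi^{-1}\bar f^+\big(\tfrac{x-y}2\big)\qquad\text{whenever }x\ge y.$$
Then
$$\Phi^{-1}Pf^+(x)-\Phi^{-1}Pf^-(y)\le2\,\Phi^{-1}P\bar f^+\big(\tfrac{x-y}2\big)\qquad\text{whenever }x-y\ge c.$$

*Proof.* Define $F^\pm$ and $\bar F^\pm$ by (7). Put $v^\pm=\Phi^{-1}F^\pm$ and $\bar v=\Phi^{-1}\bar F^+$. These functions are bounded and continuous on $[0,1]\times\mathbb R$, nondecreasing in $x$, and smooth for $s>0$. As $x\to+\infty$ or $x\to-\infty$, they converge uniformly in $s$ to their initial values at $a$ or $-a$, respectively.

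From $F_s^\pm=\frac12F_{xx}^\pm\pm\frac c2F_x^\pm$ we obtain
$$v_s^\pm=\tfrac12v_{xx}^\pm-\tfrac12v^\pm(v_x^\pm)^2\pm\tfrac c2v_x^\pm=\tfrac12v_x^\pm\big[(\log F_x^\pm)_x\pm c\big].\tag{12}$$
The function $\bar v$ satisfies the equation with the plus sign.

Lemma 2 gives $(\log F_x^+)_x-(\log F_x^-)_x=-c$. So at any point $(s,x)$ with $s>0$ and $v_x^+=v_x^-=k$,
$$v_s^+-v_s^-=ck/2.\tag{13}$$
For the barred pair, $\Phi^{-1}\bar F^-(s,x)=-\bar v(s,-x)$. Thus (13) applies to that pair at $x=0$ and gives
$$2\bar v_s(s,0)=\tfrac c2\,\bar v_x(s,0)\ge0.\tag{14}$$

On $[0,1]\times\{x\ge y\}$ let
$$H(s,x,y)=v^+(s,x)-v^-(s,y)-2\bar v\big(s,\tfrac{x-y}2\big).$$
The hypothesis says that $H\le0$ at $s=0$. Since $F^\pm(1,x)=Pf^\pm(x\pm c/2)$, the conclusion says that $H\le0$ at $s=1$.

*Behaviour at infinity.* If $|x|+|y|\to\infty$, then along a subsequence one of the following holds.

- $x-y\to\infty$. Then $\limsup H\le H(0,a,-a)\le0$.
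- $x$ and $y$ both tend to $+\infty$, or both to $-\infty$. By (14), $\bar v(s,\frac{x-y}2)\ge\bar v(0,0)$. So $\limsup H$ is at most $H(0,a,a)$ or $H(0,-a,-a)$, and both are nonpositive.

Suppose that $H>0$ somewhere. For small $\kappa>0$, the function $H-\kappa s$ then attains a positive maximum, necessarily at some $s>0$. At that point $H>0$ and $H_s\ge\kappa$.

*Case $x>y$.* The first-order conditions give
$$v_x^+(s,x)=v_x^-(s,y)=\bar v_x\big(s,\tfrac{x-y}2\big)=:k.$$
The second derivative along $(x+h,y-h)$ gives $v_{xx}^+-v_{xx}^--2\bar v_{xx}\le0$. By (12),
$$H_s=\tfrac12\big(v_{xx}^+-v_{xx}^--2\bar v_{xx}\big)-\tfrac12k^2H+\tfrac c2(k+k-2k)\le0.$$

*Case $x=y$.* Varying along the diagonal gives $v_x^+=v_x^-=:k$. Increasing $x$ alone gives $k\le\bar v_x(s,0)$. By (13) and (14),
$$H_s=\tfrac c2\big(k-\bar v_x(s,0)\big)\le0.$$

Both cases contradict $H_s\ge\kappa$. ∎

*Proof of Theorem 2.* Let $c=0$ in (O) and $c=\Delta$ in (F). Fix $b$, and let bars denote the functions (8) for $b=0$. By symmetry, $\bar f_t^-(u)=1-\bar f_t^+(-u)$ and $p^-(0)=1-p^+(0)$. We show by downward induction that
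$$\Phi^{-1}G_t^+(x)-\Phi^{-1}G_t^-(y)\le2\,\Phi^{-1}\bar G_t^+\big(\tfrac{x-y}2\big)\qquad(x-y\ge c).\tag{15}$$
For $t=N$ this is an equality.

Assume (15) at some $t\ge2$, so that $\Delta_t=c$. For $x\ge y$ we have $0\le(\Pi x-\Pi y)/2\le\Pi\big(\frac{x-y}2\big)$. Hence
$$\Phi^{-1}f_{t-1}^+(x)-\Phi^{-1}f_{t-1}^-(y)\le2\,\Phi^{-1}\bar G_t^+\Big(\tfrac{M(\Pi x-\Pi y)+c}2\Big)\le2\,\Phi^{-1}\bar f_{t-1}^+\big(\tfrac{x-y}2\big).$$
Both pairs are $c$-tight by the Claim, so Lemma 3 gives (15) at $t-1$.

Now take $t=1$, $x=b_1+\Delta/2$ and $y=b_1-\Delta/2$. By (9), inequality (15) becomes $p^+(b)\le T_{\mu_N}(p^-(b))$. Testing two Gaussians on a half-line shows that $T_\mu(q)-\gamma q\le\theta_\gamma(\mu)$ for every $q$. Theorem 1 therefore gives $E_\gamma\le\theta_\gamma(\mu_N)$ for every admissible pair.

For $b=0$, the event $\{X_N>0\}$ attains
$$p^+(0)-p^-(0)=2\Phi(\mu_N/2)-1=\theta_1(\mu_N).\qquad\blacksquare$$

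## 6. Proof of Theorem 3

**(a)** In case (O), $\bar G_1^+=\bar G_1^-=:G$, and $G$ does not depend on $\Delta$. The function $V=\Phi^{-1}G$ is smooth and odd, and $\mu_N=2V(\Delta/2)$.

By (15) with $b=0$, we have $V(x)-V(y)\le2V(\frac{x-y}2)$ for $x\ge y$. Hence $V'\le V'(0)$ everywhere, and
$$\mu_N\le\Delta V'(0)=\Delta\sqrt{2\pi}\,G'(0).\tag{16}$$
The ratio of the two sides tends to $1$ as $\Delta\to0$. For $N=1$ there is nothing more to prove. For $N\ge2$, differentiating (8) gives
$$G'(x)=M^{N-1}\int_{I^{N-1}}\phi(u_1-x)\prod_{j=2}^{N-1}\phi(u_j-Mu_{j-1})\;\phi(Mu_{N-1})\,du.\tag{17}$$
At $x=0$, the integral is the stated conditional probability times the density of $B_N$ at $0$. That density is $(2\pi\sum_{j=0}^{N-1}M^{2j})^{-1/2}$, which proves (a).

**(b)** Let $\mathcal A$ be the operator on $L^2(I)$ with kernel $\phi(x-y)$, and let $\lambda$ be its norm. The operator is compact and self-adjoint, and its kernel is positive and bounded. So $\lambda$ has a bounded nonnegative eigenfunction $h$. By (17),
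$$G'(x)=\langle\phi(\cdot-x),\mathcal A^{N-2}\phi\rangle.$$

Write $m=2j$. Since $0\le\mathcal A^{j-1}\phi\le\phi_j$,
$$G'(0)\le\lambda^{N-m}\|\phi_j\|_{L^2(\mathbb R)}^2=\lambda^{N-m}(2\pi m)^{-1/2}.$$
With (16), this gives $\mu_N\le\Delta\lambda^{N-m}/\sqrt m$.

On $I$, the function $\phi(\cdot-x)$ is at least a fixed positive multiple of $h$, uniformly for $0\le x\le\Delta/2$. So $G(\Delta/2)-\frac12\ge C\lambda^N$, with $C>0$ independent of $N$. Together with the upper bound, this gives $\mu_N^{1/N}\to\lambda$.

*Lower bound on $\lambda$.* Take $g(x)=\cos(\pi x/D)\mathbf 1_I(x)$. By Plancherel's theorem and Jensen's inequality,
$$\lambda\ge\frac{\int e^{-\xi^2/2}|\hat g(\xi)|^2\,d\xi}{\int|\hat g(\xi)|^2\,d\xi}\ge\exp\Big(-\frac{\|g'\|_2^2}{2\|g\|_2^2}\Big)=e^{-\pi^2/(2D^2)}.$$

*Upper bound on $\lambda$.* Let $\omega=\pi/(D+2)<\pi/2$. For $u\ge0$,
$$\cos(\omega(a+u))=\sin(\omega(1-u))\ge\omega\chi(u),\qquad\chi(u):=\tfrac2\pi(1-u)_+-(u-1)_+.$$
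The function $\chi$ is decreasing. Also $\mathbb E\chi(|Z|)>0$, because $\mathbb E(1-|Z|)_+>0.36$ and $\mathbb E(|Z|-1)_+<0.17$.

For $x\in I$, the density on $u>0$ proportional to $\phi(a+u-x)$ is also proportional to $\phi(u)e^{-(a-x)u}$. Its law is therefore stochastically smaller than that of $|Z|$. It follows that
$$\int_a^\infty\phi(y-x)\cos(\omega y)\,dy\ge0.$$
By symmetry, the same holds for the integral over $(-\infty,-a)$. The integral over all of $\mathbb R$ equals $e^{-\omega^2/2}\cos(\omega x)$. Hence $\mathcal A\cos(\omega\,\cdot)\le e^{-\omega^2/2}\cos(\omega\,\cdot)$ on $I$. Since $\cos(\omega\,\cdot)>0$ on $I$, pairing with $h$ gives $\lambda\le e^{-\omega^2/2}$. ∎

## 7. Proof of Theorem 4

Write $p=p^+(0)$, $X_t=X_t^+$ and $\xi_t=\Delta/2+Z_t$. Let $S_j=\xi_N+\dots+\xi_{N-j+1}$ be the reversed walk, with $S_0=0$. Let $\tau$ be its first exit time from $(-a,a]$, and put $S=S_{\tau\wedge N}$.

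If $j<N$ and $S_j\in(-a,a]$, then
$$X_{N-j}>-S_j\iff X_{N-j-1}>-S_{j+1}.$$
If $S_j>a$, the event $X_{N-j}>-S_j$ must occur. If $S_j\le-a$, it cannot occur. Since $X_0=0$, iterating gives $p=\mathbb P(S>0)$.

At the bounded stopping time $\tau\wedge N$, the likelihood ratio of drift $-\Delta/2$ to drift $\Delta/2$ is $e^{-\Delta S}$. The stopping rule is symmetric under $S_j\mapsto-S_j$, up to null events. Therefore
$$1-p=\mathbb E\big[e^{-\Delta S};\,S>0\big].\tag{18}$$
Jensen's inequality gives
$$\log\frac p{1-p}\le\Delta\,\mathbb E[S\mid S>0].$$

Condition on an upward exit at a given step and on the earlier increments. The overshoot $S-a$ then has the law of $\xi-u$ given $\xi>u$, for some $u\ge0$. Its density is proportional to $\phi(y-\Delta/2)e^{-uy}$ on $y>0$, so its mean is largest at $u=0$. That largest mean is
$$\frac\Delta2+\frac{\phi(\Delta/2)}{\Phi(\Delta/2)}\le\frac\Delta2+1.$$
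Without an upward exit, $S\le a$. Hence $\mathbb E[S\mid S>0]\le(D+\Delta+2)/2$, which gives $\mu_N\le\Lambda(\Delta(D+\Delta+2))$.

Conversely, (18) gives $1-p\le e^{-\Delta a}p+\mathbb P(\tau>N)$. The last term tends to $0$, so $\liminf_N\mu_N\ge\Lambda(\Delta D)$.

It remains to show $\Lambda(z)\le\sqrt{\pi/8}\,z$. For $x\ge0$, the square $[-x,x]^2$ contains the disc of radius $x$, so $(2\Phi(x)-1)^2\ge1-e^{-x^2/2}$. Equivalently,
$$\frac d{dx}\log\frac{\Phi(x)}{1-\Phi(x)}=\frac{\phi(x)}{\Phi(x)(1-\Phi(x))}\ge\sqrt{8/\pi}.$$
Integrating from $0$ to $\Lambda(z)/2$ gives the inequality. ∎
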